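# Random points are optimal for Sobolev spaces of mixed smoothness if and only if p ≤ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a function of mixed smoothness $r$ in $L_p(\mathbb T^d)$ can be recovered in $L_p$ from its values at $n$ independent uniform points. For $d\ge2$, $1<p<\infty$ and $r>1/p$, the worst-case error of the best algorithm is, with high probability, of order
$$n^{-r}(\log n)^{r(d-1)\max\{1,\,p-1\}}.$$
For $p\le2$ this is the order of optimal points. The case $p=2$ answers a question of Krieg, Novak and Sonnleitner. For $p>2$ and $r>1/2$, random points are not optimal. The proof carries the head–tail method of Guédon, Litvak, Tatarko and Vritsiou from Gaussian measurements to point evaluations. The critical case $p=2$ uses a new bound for the smallest eigenvalue of a sum of independent rank-one matrices.

## 1. Introduction

Let $\mathbb T^d=[0,1)^d$ and $\langle k\rangle=\prod_{a=1}^d(1+k_a^2)^{1/2}$. The Sobolev space $W^r_p$ of dominating mixed smoothness consists of the real functions with
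$$\|f\|_{r,p}=\Big\|\sum_{k\in\mathbb Z^d}\langle k\rangle^r\hat f(k)e^{2\pi i k\cdot x}\Big\|_p<\infty .$$
For $r>1/p$ these functions are continuous. The *radius of information* of a finite set $X\subset\mathbb T^d$ is
$$\operatorname{rad}(X)=\sup\{\|f\|_p:\ \|f\|_{r,p}\le1,\ f|_X=0\}.$$
Every algorithm that uses only $f|_X$ has worst-case $L_p$-error at least $\operatorname{rad}(X)$ on the unit ball of $W_p^r$. Minimal-norm interpolation has error at most $2\operatorname{rad}(X)$. For $p=2$ it is the linear method of kernel interpolation.

### Previous results

Let $d\ge2$ and $r>\max\{1/p,1/2\}$. For the *best* $n$ points the radius has order
$$n^{-r}(\log n)^{r(d-1)}.\tag{1}$$
Dolbeault, Krieg and Ullrich [DKU] proved this for $p=2$, by subsampling random points with the solution of the Kadison–Singer problem. For $1<p<\infty$ it was proved very recently using sparse grids and digital nets, by Käßemodel, Neumayer and Ullrich [KNU] for $d=2$, $r<1$, and by Dũng [D2] in general.

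For $n$ *independent uniform* points, the best upper bounds I know of are the following. Both are attained by least squares.

* For $p=2$, Krieg and Ullrich [KU] obtained $n^{-r}(\log n)^{rd}$; see also [U].
* For $p>2$, Dũng [D1, Theorem 1.3] obtained $n^{-r}(\log n)^{rd+\frac32(d-1)(p-2)(r+1/p)}$ times a power of $\log\log n$.

I know of no previous lower bound better than (1). Krieg, Novak and Sonnleitner [KNS] asked whether the logarithmic loss for $p=2$ can be avoided. Novak [No] lists this as an open problem; see also [H1]. For $d=1$ a logarithmic loss is unavoidable [H1].

### New results

Throughout, $X=\{\xi_1,\dots,\xi_n\}$ consists of independent uniform points of $\mathbb T^d$, and
$$\tau_n=n^{-1}(\log n)^{(d-1)\max\{1,\,p-1\}}.$$

**Theorem 1.** *Let $d\ge2$, $1<p<\infty$, $r>1/p$ and $K>0$. There are $c,C,n_0>0$, depending only on $d,p,r,K$, such that for $n\ge n_0$, with probability at least $1-n^{-K}$,*
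$$c\,\tau_n^{\,r}\le\operatorname{rad}(X)\le C\,\tau_n^{\,r}.$$

Since the radius is bounded, also $\mathbb E\operatorname{rad}(X)\asymp\tau_n^r$. In the whole range where (1) is known, random points are therefore optimal exactly when $p\le2$. In particular, kernel interpolation at random points attains the optimal order on $W_2^r$, with no oversampling or subsampling. The theorem also covers small smoothness, $1/p<r\le1/2$. For $p\neq2$, I do not claim that a linear algorithm attains the upper bound.

The case $p=2$ rests on the following inequality.

**Theorem 2.** *Let $Y,Y_1,\dots,Y_n$ be independent, identically distributed random vectors in $\mathbb R^N$ with*
$$\Sigma:=\mathbb E\,YY^T\preceq I,\qquad \mathbb E\,|Y|^2YY^T\preceq vI,\qquad \sup_{|u|=1}\mathbb E\langle Y,u\rangle^4\le v_* .$$
*For $0<\delta<1$, with probability at least $1-\delta$,*
$$\frac1n\sum_{i=1}^nY_iY_i^T\succeq\Sigma-\Big(3\sqrt{\frac vn}+2\sqrt{\frac{(v_*+1)\log(N/\delta)}n}\Big)I .$$

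For $\Sigma=I$, a constant lower bound thus needs only $n\gtrsim v+v_*\log N$. The usual matrix concentration inequalities need $n\gtrsim v\log N$, and Oliveira's bound [Ol] needs $n\gtrsim v_*N$. The best parameters satisfy $v_*\le v\le v_*N$, so Theorem 2 contains both conditions. Tropp's comparison theorem [Tr] has a similar second term, but leaves a Gaussian matrix to be estimated.

### The method

Guédon, Litvak, Tatarko and Vritsiou [GLTV], building on [H2], study the section of a convex body by the kernel of a Gaussian matrix. They split the body into a head and a tail.

* If the tail has small radius and mean width, the section is small.
* If a tail vector can reproduce the measurements of a head vector, their difference is a long vector in the kernel.

For $p$-ellipsoids, the $\ell_{p'}$-norm of the semi-axes decides between the two cases, where $1/p+1/p'=1$.

Here a point lies in about $D=\ell^{d-1}$ dyadic boxes of volume $2^{-\ell}$. The corresponding $\ell_{p'}$-norm is $D^{1/p'}$. As a result, a unit value at one point can be reproduced at this resolution by a spike $\kappa$ with $\|\kappa\|_p^p\lesssim2^{-\ell}D^{1-p}$. This is the source of the exponent $p-1$.

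Rotation invariance is no longer available, so both halves of the method need new arguments. Each spike disturbs other sample points, and Section 3 iterates the cancellation along a tree. For the upper bound, Section 4 localizes the mean-width estimate to level sets of a square function. The integral over levels diverges at $p=2$, where Theorem 2 takes over.

## 2. Standard facts

Implicit constants depend only on $d,p,r,K$, and $n$ is always sufficiently large. For a level $\ell\in\mathbb N$ put
$$D=\ell^{d-1},\qquad m_\ell=2^\ell D^{\max\{1,p-1\}}.$$
For $j\in\mathbb N_0^d$ write $|j|=j_1+\dots+j_d$.

**Sobolev norms** (see [DTU, Chapters 2–3]). The hyperbolic cross $Q_\ell=\{k:\langle k\rangle\le2^\ell\}$ has $\asymp2^\ell D$ elements. For integer $s$, the norm $\|f\|_{s,p}$ is equivalent to $\max_{\beta\in\{0,\dots,s\}^d}\|\partial^\beta f\|_p$. Moreover,
$$\|g\|_{r,p}\lesssim2^{\ell r}\|g\|_p\quad\text{if }\operatorname{supp}\hat g\subset Q_\ell,\tag{2}$$
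$$\|f\|_{r,p}\lesssim_s\|f\|_p^{1-r/s}\|f\|_{s,p}^{r/s}\quad(0<r<s),\tag{3}$$
$$\|f\|_4\lesssim\|f\|_{1/4,2}.\tag{4}$$
Inequalities (2) and (3) follow from the Littlewood–Paley theorem and Hölder's inequality. Inequality (4) is the Sobolev embedding applied in each variable.

**The Haar system.** In one variable, the constant $1$ has level $0$. The function equal to $1$ and $-1$ on the two halves of a half-open dyadic interval of length $2^{1-j}$ has level $j\ge1$. Let $h_\alpha$ be the tensor products of these functions, $|\alpha|$ the sum of the levels, and $R_\alpha=\{h_\alpha\ne0\}$. Then $|R_\alpha|\ge2^{-|\alpha|}$. Each point lies in $R_\alpha$ for at most $(k+1)^{d-1}$ indices of level $k$.

For $u=\sum c_\alpha h_\alpha$ let $Su=(\sum c_\alpha^21_{R_\alpha})^{1/2}$. For $1<q<\infty$ we have $\|Su\|_q\asymp_q\|u\|_q$. The maximal operator $\mathcal M$ over dyadic boxes is bounded on $L_q$ and on $L_q(\ell_2)$, by the Fefferman–Stein inequality in each variable.

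If $0<r<1$ and $u$ is any part of the Haar series of $f$ that contains only levels $\ge k$, then
$$\|u\|_p\asymp\|Su\|_p\lesssim2^{-kr}\|f\|_{r,p}.\tag{5}$$
To see this, let $d=1$ first. For $j\ge1$, the level-$j$ part $\Delta_jf(x)$ is bounded by a constant times
$$o_j(x)=2^j\int_{|y|\le2^{1-j}}|f(x+y)-f(x)|\,dy .$$
Strichartz's characterization [St] gives $\|(\sum_j4^{jr}o_j^2)^{1/2}\|_p\lesssim\|f\|_{r,p}$ for $0<r<1$ and $1<p<\infty$. Thus $\sum_j2^{jr}\Delta_j$ is bounded from $W_p^r(\mathbb T)$ to $L_p$. Applying it in each variable gives $\|\sum2^{r|\alpha|}c_\alpha h_\alpha\|_p\lesssim\|f\|_{r,p}$, and (5) follows by comparing square functions.

In particular $|c_\alpha|\lesssim2^{-|\alpha|(r-1/p)}\|f\|_{r,p}$. So for $1/p<r<1$ the Haar series converges to $f$ absolutely and uniformly.

**Concentration** [BLM, Corollary 3]. Let $V$ be a function of independent variables $\xi_1,\dots,\xi_n$. Let $V_i'$ be its value when $\xi_i$ is replaced by an independent copy $\xi_i'$. If $\sum_i\mathbb E[(V-V_i')_+^2\mid\xi_1,\dots,\xi_n]\le\sigma^2$ almost surely, then
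$$\mathbb P(V>\mathbb EV+t)\le e^{-t^2/(4\sigma^2)}.\tag{6}$$

## 3. The lower bounds

Let $\ell$ be minimal with $|Q_\ell|>n$. Some nonzero real polynomial with frequencies in $Q_\ell$ vanishes on $X$. By (2),
$$\operatorname{rad}(X)\gtrsim2^{-\ell r}\asymp n^{-r}(\log n)^{r(d-1)}.$$
This classical argument proves the lower bound for $p\le2$.

Now let $p>2$ and $s=\lfloor r\rfloor+1$. Let $\varepsilon\in(0,1)$ be a small constant, chosen below, and let $\ell$ be minimal with
$$n\le\varepsilon\,2^\ell D^{p-1}.$$
Then $\ell\sim\log_2n$ and $2^{-\ell}\asymp\varepsilon\tau_n$. Implicit constants in this section do not depend on $\varepsilon$.

**Proposition 3.** *If $\varepsilon$ is small enough, then with probability at least $1-\exp(-n^{1/3}/8)$ there is a smooth $f\neq0$ with $f|_X=0$ and $\|f\|_{s,p}\lesssim2^{\ell s}\|f\|_p$.*

By (3), such an $f$ satisfies $\|f\|_{r,p}\lesssim2^{\ell r}\|f\|_p$. This gives the lower bound of Theorem 1.

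*Proof.* **Step 1: spikes.** Put $b=dp$ and $T=\lceil2b\log_2\ell\rceil+3$. Define
$$a_u=\ell\Big(\frac78-\frac1{8u}\Big)\quad(u\ge1),\qquad a_0=a_1=\frac{3\ell}4,\qquad w_t=2^{-a_{2t}} .$$
For large $\ell$ we have $a_{u+1}-a_u\ge\sqrt\ell$ for $1\le u\le2T$. In particular $w_{t+1}\le w_t/2$ for $t<T$.

Let $J_0$ consist of the single vector $(\lfloor a_1\rfloor,\ell-\lfloor a_1\rfloor,0,\dots,0)$. For $1\le t<T$ let
$$J_t=\{j\in\mathbb N_0^d:\ |j|=\ell+t,\ a_{2t}\le j_1\le a_{2t+1}\}.$$
There are $\gtrsim\ell/t^2$ choices of $j_1$, each with $\gtrsim\ell^{d-2}$ completions. Hence $D/t^2\lesssim|J_t|\lesssim D$.

Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ supported in $(-\frac12,\frac12)^d$ with $\varphi(0)=1$. Let $B_j\subset\mathbb T^d$ be the box centred at $0$ with side lengths $2^{-j_1},\dots,2^{-j_d}$. Representing $\mathbb T^d$ by $[-\frac12,\frac12)^d$, set
$$\kappa_t(x)=\frac1{|J_t|}\sum_{j\in J_t}\varphi(2^{j_1}x_1,\dots,2^{j_d}x_d),\qquad U_t=\bigcup_{j\in J_t}B_j,\qquad \sigma_t=2^{-\ell-t}|J_t|^{1-p}.$$
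Then $\kappa_t(0)=1$ and $\operatorname{supp}\kappa_t\subset U_t\subset\{|x_1|\le w_t\}$. We claim that for $\beta\in\{0,\dots,s\}^d$,
$$\|\kappa_t\|_p^p\lesssim\sigma_t,\qquad\|\partial^\beta\kappa_t\|_p^p\lesssim2^{(\ell+t)sp}\sigma_t.\tag{7}$$

It suffices to show that $\chi=\sum_{j\in J_t}1_{B_j}$ satisfies $\int\chi^p\lesssim|J_t|2^{-\ell-t}$. Write $x\in B_j$ as $x_a=2^{-j_a-1}y_a$ with $y\in[-1,1]^d$. If also $x\in B_{j'}$ with $j'\in J_t$, then $j_a'-j_a\le\log_2(1/|y_a|)$ for every $a$, and $\sum_a(j_a'-j_a)=0$. Therefore
$$\chi(x)\le\Big(1+\sum_a\log_2(1/|y_a|)\Big)^{d-1}.$$
It follows that $\int_{B_j}\chi^{p-1}\lesssim|B_j|$. Summing over $j$ proves (7).

The choice of $\ell$ gives
$$n\sigma_t\lesssim\varepsilon2^{-t}t^{2(p-1)}\lesssim\varepsilon\quad(t\ge1),\qquad n\sum_{j\in J_t}|B_j|\le\ell^b2^{-t}\quad(t\ge0).\tag{8}$$
Since $j_1\le a_{2t+1}$ on $J_t$, every interval $I$ of length $8w_{t+1}$ satisfies
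$$n\,|U_t\cap\{x_1\in I\}|\le8\ell^b2^{-\sqrt\ell}.\tag{9}$$

**Step 2: chains.** Fix $z\in\mathbb T^d$. For $0\le t\le T$, a *$t$-chain* is a sequence $(y_0,\dots,y_t)$ in which $y_0=z$, the points $y_1,\dots,y_t$ are distinct points of $X$, and $y_{u+1}-y_u\in U_u$ for $u<t$. Its weight is
$$W=\prod_{u<t}\kappa_u(y_{u+1}-y_u).$$
Let $M_t$ be the sum of $W^p$ over all $t$-chains, so that $M_0=1$. By independence, (7), (8) and $\sigma_0=2^{-\ell}$, for $t<T$,
$$\sigma_t\,\mathbb EM_t\le\sigma_t\prod_{u<t}n\|\kappa_u\|_p^p\le\sigma_0\prod_{u=1}^t(Cn\sigma_u)\le2^{-\ell}(C_1\varepsilon)^t .$$

Call $z$ *good* if the following three conditions hold.

* **(G1)** For every $t$-chain with $t<T$, take $y_t$ together with the last points of all its extensions to a $(t+1)$-chain. The first coordinates of these points are more than $4w_{t+1}$ apart from each other.
* **(G2)** There is no $T$-chain.
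* **(G3)** $\sigma_tM_t\le2^{-\ell}(4C_1\varepsilon)^t$ for $1\le t<T$.

A violation of (G1) is a $t$-chain with one or two further sample points, the last of which lies in a translate of a set as in (9). By (8) and (9), the expected number of violations is at most $16T\ell^{b(T+1)}2^{-\sqrt\ell}$. This is $o(1)$ because $T=O(\log\ell)$.

By (8), the expected number of $T$-chains is at most $(\ell^b2^{-(T-1)/2})^T\le2^{-T}$. By Markov's inequality, (G3) fails with probability at most $\sum_{t\ge1}4^{-t}=1/3$. So $z$ is good with probability at least $1/2$.

Whether $z$ is good depends only on the sample points in the strip $|x_1-z_1|<2w_0$. Choose $\nu=\lfloor1/(4w_0)\rfloor\ge n^{2/3}$ points $z$ with disjoint strips. The number of good ones has mean at least $\nu/2$, and moving one sample point changes it by at most $2$. By the bounded differences inequality, a good $z$ exists with probability at least $1-e^{-\nu^2/(8n)}$.

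**Step 3: cancellation.** For a good $z$ define
$$F_t(x)=\sum_{t\text{-chains}}W\,\kappa_t(x-y_t),\qquad f=\sum_{t=0}^{T-1}(-1)^tF_t .$$
The bump $F_0$ is the head, and the other terms form the tail.

Consider a $t$-chain and an index $u\le t$. In the first coordinate, the set $y_t+U_t$ stays within $w_u+\dots+w_t<2w_u$ of $y_u$. With (G1) this has two consequences.

1. The sets $y_t+U_t$ of different $t$-chains are disjoint. To see this, take $u$ to be the first index at which the chains differ.
2. The set $y_t+U_t$ contains no $y_u$ with $u<t$, because $y_u$ is more than $4w_{u+1}$ from $y_{u+1}$ in the first coordinate.

For $\xi\in X$ and $t\ge1$, let $e_t(\xi)$ be the total weight of the $t$-chains ending at $\xi$, and let $e_0=0$. By the second consequence and $\kappa_t(0)=1$,
$$F_t(\xi)=e_t(\xi)+e_{t+1}(\xi).$$
The sum defining $f(\xi)$ telescopes to $\pm e_T(\xi)$, which is $0$ by (G2).

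By the first consequence, (7) and (G3),
$$\|F_t\|_p^p\lesssim2^{-\ell}(4C_1\varepsilon)^t,\qquad\|F_t\|_{s,p}^p\lesssim2^{(\ell+t)sp}\,2^{-\ell}(4C_1\varepsilon)^t .$$
Also $\|F_0\|_p=2^{-\ell/p}\|\varphi\|_p$. For small $\varepsilon$, summing the geometric series gives $\|f\|_p\ge\frac12\|F_0\|_p$ and $\|f\|_{s,p}\lesssim2^{\ell s}2^{-\ell/p}$. ∎

## 4. The upper bound for p ≠ 2

In this section and the next, $\Lambda\ge1$ is a large constant and $\ell$ is maximal with $\Lambda m_\ell\le n$. For large $n$,
$$2^{-\ell}\asymp\Lambda\tau_n,\qquad\log n\lesssim\ell\le D.\tag{10}$$
The last inequality uses $d\ge2$. Implicit constants do not depend on $\Lambda$. We must show that, with probability $1-O(n^{-K-1})$,
$$\|f\|_p\lesssim2^{-\ell r}\|f\|_{r,p}\quad\text{for all }f\in W^r_p\text{ with }f|_X=0.\tag{11}$$

By (3), if (11) holds for one value of $r$, then it holds for all larger values. So here we may assume $1/p<r<1$. Put $\gamma=\min\{1,rp-1\}/(2p)$. For $g=\sum c_\alpha h_\alpha$ define
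$$\|g\|_\gamma^2=\sum_\alpha\pi_\alpha c_\alpha^2,\qquad\pi_\alpha=2^{\gamma\,||\alpha|-\ell|}.$$
For every $x$,
$$\sum_\alpha\pi_\alpha^{-1}1_{R_\alpha}(x)\le\sum_{k\ge0}(k+1)^{d-1}2^{-\gamma|k-\ell|}\le C_2D.\tag{12}$$

### 4.1 A localized mean-width estimate

A *code* is a finite, possibly empty, list $\mathbf R=(R_i)$ of dyadic boxes. Its cost is
$$H(\mathbf R)=\sum_i\log\big(n^{K+1}|R_i|^{-2}\big).$$
Let $\Omega(\mathbf R)$ be the union of all dyadic boxes $R$ with $|R\cap\bigcup_iR_i|\ge|R|/2$. The maximal theorem gives $|\Omega(\mathbf R)|\lesssim\sum_i|R_i|$. The sum of $|R|^2$ over all dyadic boxes is $2^d$, so
$$\sum_{\mathbf R\ne\emptyset}e^{-H(\mathbf R)}\lesssim n^{-K-1}.\tag{13}$$

The next lemma localizes the margin bound of learning theory [KP].

**Lemma 4.** *With probability $1-O(n^{-K-1})$, the following holds for all codes $\mathbf R,\mathbf R'$, all $\lambda>0$ and all $g$ with $\|g\|_\gamma<\infty$. Put $E=\Omega(\mathbf R)\setminus\Omega(\mathbf R')$. If $|g|\le\lambda$ on $X\cap E$, then*
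$$|E\cap\{|g|\ge2\lambda\}|\lesssim|E|^{1/2}\Big(\frac{D\lambda^{-2}\|g\|_\gamma^2+H(\mathbf R)+H(\mathbf R')}n\Big)^{1/2}.$$

*Proof.* We may assume $\lambda=1$ and $|E|>0$, so that $\mathbf R\neq\emptyset$. Let $\psi(t)=\min\{1,(|t|-1)_+\}$. For fixed codes and an integer $k\ge1$ put
$$V=\sup_{D\|g\|_\gamma^2\le k}\ \sum_{i=1}^n\Big(\int_E\psi(g)-1_E(\xi_i)\psi(g(\xi_i))\Big).$$
Let $\epsilon_i$ be independent random signs. The function $\psi$ is $1$-Lipschitz and $\psi(0)=0$. Symmetrization and contraction [LT], followed by Cauchy–Schwarz and (12), give
$$\mathbb EV\lesssim\mathbb E\sup_g\sum_i\epsilon_i1_E(\xi_i)g(\xi_i)\le\sqrt{\frac kD}\Big(n\int_E\sum_\alpha\pi_\alpha^{-1}1_{R_\alpha}\Big)^{1/2}\lesssim\sqrt{kn|E|}.$$

Since $0\le\psi\le1$, we have $V-V_i'\le1_E(\xi_i')$. So (6) applies with $\sigma^2=n|E|$. Outside an event of probability $e^{-k-H(\mathbf R)-H(\mathbf R')}$,
$$V\lesssim\sqrt{n|E|\,(k+H(\mathbf R)+H(\mathbf R'))}.$$
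By (13), these probabilities sum to $O(n^{-K-1})$ over all $k$, $\mathbf R\ne\emptyset$ and $\mathbf R'$.

Given $g$ as in the statement, take $k=\lfloor D\|g\|_\gamma^2\rfloor+1$ and note that $H(\mathbf R)\ge1$. All the terms $1_E(\xi_i)\psi(g(\xi_i))$ vanish, so $n|E\cap\{|g|\ge2\}|\le V$. ∎

### 4.2 Level sets have cheap codes

The next lemma uses the stopping rule of Chang and Fefferman [ChF] and the selection rule of Córdoba and Fefferman [CoF].

**Lemma 5.** *Let $u$ be a Haar sum with levels at most $k$, let $\mu>0$, and put $\omega=|\{Su>\mu\}|$. There are a sub-sum $u^\mu$ of $u$ and a code $\mathbf R$ such that $u=u^\mu$ at every point outside $\Omega(\mathbf R)$, and*
$$\sum_i|R_i|\lesssim\omega,\qquad H(\mathbf R)\lesssim(k+\log n)2^k\omega,\qquad\|u^\mu\|_q^q\lesssim_q\int_{\{Su\le\mu\}}(Su)^q\quad(1<q<\infty).$$

*Proof.* Keep the index $\alpha$ if $|R_\alpha\cap\{Su\le\mu\}|\ge|R_\alpha|/2$. For kept indices, $1_{R_\alpha}\le2\mathcal M(1_{R_\alpha\cap\{Su\le\mu\}})$. The vector-valued maximal inequality gives $\|Su^\mu\|_q\lesssim_q\|1_{\{Su\le\mu\}}Su\|_q$, which proves the last claim.

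The boxes of the discarded indices lie in $\{\mathcal M1_{\{Su>\mu\}}>1/2\}$, a set of measure $\lesssim\omega$. Go through them in any order. Select a box if less than half of it is covered by the boxes selected before. The selected boxes form $\mathbf R$.

Every discarded box lies in $\Omega(\mathbf R)$, and $\sum|R_i|\le2|\bigcup R_i|\lesssim\omega$. Since $|R_i|\ge2^{-k}$, the code has $\lesssim2^k\omega$ entries, each of cost $\lesssim k+\log n$. ∎

### 4.3 Proof of (11)

Assume the event of Lemma 4. Let $f=\sum c_\alpha h_\alpha$ vanish on $X$, and normalize it so that
$$\|f\|_p+2^{-\ell r}\|f\|_{r,p}=1 .$$
Let the head $f_0$ be the part with levels at most $\ell$. For $t\ge1$ let $f_t$ be the part of level $\ell+t$. By the square function estimate and (5),
$$\|Sf_t\|_p\lesssim2^{-tr}\qquad(t\ge0).\tag{14}$$

Write $\mathcal I[a]=\int_0^\infty\lambda^{p-1}a(\lambda)\,d\lambda$, so that $\mathcal I[\,|\{|u|>\lambda\}|\,]=\|u\|_p^p/p$. Let $A\ge1$ be a large constant, on which implicit constants do not depend.

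Apply Lemma 5 to $f_0$ with $\mu=\lambda/A$. Call the code $\mathbf R_\lambda$ and put $\Omega_\lambda=\Omega(\mathbf R_\lambda)$. By (10) and (14),
$$\mathcal I[\,|\Omega_\lambda|\,]\lesssim A^p,\qquad\mathcal I[H(\mathbf R_\lambda)]\lesssim A^p\ell2^\ell\le A^pm_\ell.\tag{15}$$
Chebyshev's inequality and Lemma 5 with $q=2p$ give
$$\mathcal I[\,|\{|f_0|>\lambda\}\setminus\Omega_\lambda|\,]\lesssim\int(Sf_0)^{2p}\int_{ASf_0}^\infty\lambda^{-p-1}\,d\lambda\,dx\lesssim A^{-p}.\tag{16}$$

**Claim.** *For each $\lambda>0$ there are a function $g_\lambda$ and a code $\mathbf R_\lambda'$ such that $|f-g_\lambda|\le\lambda$ everywhere outside $\Omega_\lambda':=\Omega(\mathbf R'_\lambda)$, and*
$$\mathcal I[\,|\Omega'_\lambda|\,]\lesssim A^{-p},\qquad\mathcal I\big[D\lambda^{-2}\|g_\lambda\|_\gamma^2+H(\mathbf R'_\lambda)\big]\lesssim A^pm_\ell.\tag{17}$$

In both cases below we use the following observation. If $\alpha$ occurs in $f_t$, then $\gamma p\le1$ and $|R_\alpha|\ge2^{-|\alpha|}$ imply
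$$\pi_\alpha\le\pi_\alpha^p\le2^\ell\,2^{(1+\gamma p)t}|R_\alpha|.\tag{18}$$
Also $1+\gamma p<rp$, so $\sum_t2^{(1+\gamma p)t}2^{-trp}<\infty$.

*Case $p<2$.* Apply Lemma 5 to every $f_t$ with $\mu=A\lambda$. Put $g_\lambda=\sum_tf_t^{A\lambda}$, and let $\mathbf R_\lambda'$ be the concatenation of the codes. This list is finite, because $\|Sf_t\|_\infty\to0$. We have $f=g_\lambda$ outside $\Omega_\lambda'$. By (14),
$$\mathcal I[\,|\Omega_\lambda'|\,]\lesssim A^{-p}\sum_t2^{-trp},\qquad\mathcal I[H(\mathbf R_\lambda')]\lesssim\sum_t(\ell+t)2^{\ell+t}2^{-trp}\lesssim m_\ell .$$
Since $p<2$,
$$\mathcal I[\lambda^{-2}\|f_t^{A\lambda}\|_2^2]\lesssim\int(Sf_t)^2\int_{Sf_t/A}^\infty\lambda^{p-3}\,d\lambda\,dx\lesssim A^{2-p}2^{-trp}.$$
By (18), $\|g_\lambda\|_\gamma^2\le2^\ell\sum_t2^{(1+\gamma p)t}\|f_t^{A\lambda}\|_2^2$. As $A^{2-p}\le A^p$ and $m_\ell=2^\ell D$, this proves (17).

*Case $p>2$.* Let $\mathbf R_\lambda'$ be empty. Let $g_\lambda$ be the sum of the terms $c_\alpha h_\alpha$ with $|c_\alpha|>\lambda/(C_2D\pi_\alpha)$. By (12), $|f-g_\lambda|\le\lambda$ everywhere. Since $p>2$,
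$$\mathcal I[D\lambda^{-2}\|g_\lambda\|_\gamma^2]=D\sum_\alpha\pi_\alpha c_\alpha^2\int_0^{C_2D\pi_\alpha|c_\alpha|}\lambda^{p-3}\,d\lambda\lesssim D^{p-1}\sum_\alpha\pi_\alpha^{p-1}|c_\alpha|^p .$$
Again because $p>2$, the sum of $|c_\alpha|^p|R_\alpha|$ over the indices of $f_t$ is at most $\|Sf_t\|_p^p$. By (18) and (14), the right-hand side above is $\lesssim2^\ell D^{p-1}=m_\ell$. The claim is proved.

**Conclusion.** Put $E_\lambda=\Omega_\lambda\setminus\Omega_\lambda'$. Since $f|_X=0$, we have $|g_\lambda|\le\lambda$ on $X\cap E_\lambda$. Moreover,
$$\{|f|>3\lambda\}\subset\{|f-f_0|>\lambda\}\ \cup\ (\{|f_0|>\lambda\}\setminus\Omega_\lambda)\ \cup\ \Omega_\lambda'\ \cup\ (E_\lambda\cap\{|g_\lambda|\ge2\lambda\}).$$
Take measures and apply $\mathcal I$. The first three sets are controlled by (5), (16) and (17). For the last set use Lemma 4, Cauchy–Schwarz in $\lambda$, (15) and (17). We obtain
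$$\|f\|_p^p\le C\big(2^{-\ell r}\|f\|_{r,p}\big)^p+CA^{-p}+CA^p\sqrt{m_\ell/n}.$$
Choose first $A$ and then $\Lambda$ so that the last two terms sum to at most $2^{-p}$. Then $\|f\|_p\le C^{1/p}2^{-\ell r}\|f\|_{r,p}+\frac12$. Together with the normalization, this is (11). ∎

## 5. The critical case p = 2

### 5.1 Proof of Theorem 2

We add the vectors one at a time, as in the barrier method [BSS, SV]. The potential is a smoothed form of Lehner's formula [Le] for the spectral edge of a free semicircular operator. Kathuria [Ka] recently used potentials based on that formula in matrix discrepancy.

Restricting to the range of $\Sigma$, we may assume $\Sigma\succ0$. On symmetric matrices define
$$\eta(Z)=n\,\mathbb E\big[\langle ZY,Y\rangle\,YY^T\big].$$
This map preserves positive semidefiniteness and is self-adjoint for the trace inner product. The hypotheses and Cauchy–Schwarz give
$$\eta(I)\preceq nvI,\qquad\eta(uu^T)\preceq nv_*|u|^2I.\tag{19}$$
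Fix $\theta>0$. For symmetric $M$ put
$$\Phi(M)=\inf_{Z\succ0}\operatorname{tr}\exp\big(\theta(Z^{-1}+\eta(Z)-M)\big).$$
Then
$$\Phi(M)\ge e^{-\theta\lambda_{\min}(M)},\qquad\Phi(0)\le Ne^{2\theta\sqrt{nv}},\tag{20}$$
where the second bound comes from $Z=(nv)^{-1/2}I$. Let $B=I-\Sigma$. We claim that for every fixed $M$,
$$\mathbb E\,\Phi(M+YY^T+B)\le\Phi(M)\exp\big(-\theta(1-\sqrt{v/n})+\theta^2(v_*+1)\big).\tag{21}$$

**The minimizer.** Since $\mathbb E|Y|^2YY^T\succ0$, the trace of $Z^{-1}+\eta(Z)$ tends to infinity when $Z$ leaves compact subsets of the positive definite cone. So the infimum is attained at some $Z$. Put
$$L=Z^{-1}+\eta(Z)-M,\qquad\rho=e^{\theta L}/\operatorname{tr}e^{\theta L}.$$
Differentiating in $Z$ gives $Z^{-1}\rho Z^{-1}=\eta(\rho)$. Multiplying by $Z$ on both sides and taking the trace, we get
$$\rho=Z\eta(\rho)Z,\qquad\mathbb E\big[\langle\rho Y,Y\rangle|ZY|^2\big]=\frac1n.\tag{22}$$

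**One step.** For $y\in\mathbb R^N$, test $\Phi(M+yy^T+B)$ with
$$Z_y=(Z^{-1}+yy^T)^{-1}=Z-\frac{(Zy)(Zy)^T}{1+\langle Zy,y\rangle}.$$
The matrix in the exponent becomes $\theta(L-\Gamma_y)$, where
$$\Gamma_y=G_y+B\succeq0,\qquad G_y=\frac{\eta((Zy)(Zy)^T)}{1+\langle Zy,y\rangle}.$$
By (19) and (22),
$$\|G_y\|\le nv_*|Zy|^2,\qquad\operatorname{tr}\rho G_y=\frac{\langle\rho y,y\rangle}{1+\langle Zy,y\rangle}.$$
The Golden–Thompson inequality and $e^{-x}\le1-x+x^2/2$ for $x\ge0$ give
$$\frac{\Phi(M+yy^T+B)}{\Phi(M)}\le\operatorname{tr}\rho e^{-\theta\Gamma_y}\le1-\theta\operatorname{tr}\rho\Gamma_y+\frac{\theta^2}2\operatorname{tr}\rho\Gamma_y^2 .$$

For the linear term, use $1/(1+a)\ge1-a$ and $\mathbb E\langle\rho Y,Y\rangle+\operatorname{tr}\rho B=1$. Cauchy–Schwarz, the bound $\mathbb E[\langle\rho Y,Y\rangle|Y|^2]\le v$ and (22) then give
$$\mathbb E\operatorname{tr}\rho\Gamma_Y\ge1-\mathbb E\big[\langle\rho Y,Y\rangle\,|Y|\,|ZY|\big]\ge1-\sqrt{v/n}.$$
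For the quadratic term, $\Gamma_y^2\preceq2G_y^2+2B^2\preceq2\|G_y\|G_y+2I$. By (22),
$$\mathbb E\operatorname{tr}\rho\Gamma_Y^2\le2nv_*\,\mathbb E\big[\langle\rho Y,Y\rangle|ZY|^2\big]+2=2(v_*+1).$$
This proves (21).

**Iteration.** Let $M_n=\sum_{i\le n}Y_iY_i^T+nB$. Applying (21) conditionally $n$ times and using (20), we get
$$\mathbb E\,e^{-\theta\lambda_{\min}(M_n)}\le N\exp\big(-\theta n+3\theta\sqrt{nv}+\theta^2n(v_*+1)\big).$$
By Markov's inequality, with probability at least $1-\delta$,
$$\lambda_{\min}\Big(\sum_iY_iY_i^T-n\Sigma\Big)\ge-3\sqrt{nv}-\theta n(v_*+1)-\frac{\log(N/\delta)}\theta .$$
Take $\theta^2=\log(N/\delta)/(n(v_*+1))$. ∎

### 5.2 Proof of (11) for p = 2

Let $r>1/2$ and $b=2r/(r-\frac12)$. Let $\mathcal V$ be the space of real trigonometric polynomials with frequencies $\langle k\rangle\le n^b$. Its dimension $N$ satisfies $\log N\lesssim\log n$. Give it the Hilbert norm
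$$\|g\|_*^2=\|g\|_2^2+2^{-2\ell r}\|g\|_{r,2}^2 .$$
Define $Y(x)\in\mathcal V$ by $g(x)=\langle g,Y(x)\rangle_*$, and let $Y_i=Y(\xi_i)$. We check the three hypotheses of Theorem 2.

First, $\langle\Sigma g,g\rangle_*=\|g\|_2^2$, so $\Sigma\preceq I$.

Second, by Cauchy–Schwarz and the size of hyperbolic crosses,
$$\|Y(x)\|_*^2\le\sum_{k\in\mathbb Z^d}\frac1{1+2^{-2\ell r}\langle k\rangle^{2r}}\lesssim\sum_{t\ge0}2^{-2rt}\,2^{\ell+t}(\ell+t)^{d-1}\lesssim2^\ell D .$$
So we may take $v\lesssim m_\ell$.

Third, by (4) and the inequality $y^{1/2}\le1+y^{2r}$,
$$\|g\|_4^2\lesssim\sum_k\langle k\rangle^{1/2}|\hat g(k)|^2\le2^{\ell/2}\|g\|_*^2 .$$
So we may take $v_*\lesssim2^\ell$. This bound is smaller than the bound for $v$ by the factor $D$, which absorbs the logarithm when $d\ge2$.

Take $\delta=n^{-K-1}$. By (10), the error term in Theorem 2 is
$$\lesssim\sqrt{m_\ell/n}+\sqrt{2^\ell(\log n)/n}\lesssim\Lambda^{-1/2}.$$
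For large $\Lambda$ it is at most $1/2$. Hence, with probability at least $1-n^{-K-1}$,
$$\|g\|_2^2\le\frac2n\sum_{i=1}^ng(\xi_i)^2+2^{-2\ell r}\|g\|_{r,2}^2\qquad\text{for all }g\in\mathcal V.\tag{23}$$

Now let $\|f\|_{r,2}\le1$ and $f|_X=0$, and let $g$ be the Fourier projection of $f$ onto $\mathcal V$. Then
$$\|f-g\|_\infty^2\le\sum_{\langle k\rangle>n^b}\langle k\rangle^{-2r}\le n^{-b(r-1/2)}\sum_k\langle k\rangle^{-r-1/2}\lesssim n^{-2r}.$$
Thus $|g(\xi_i)|\lesssim n^{-r}$ for all $i$, and (23) gives $\|f\|_2\lesssim n^{-r}+2^{-\ell r}\lesssim2^{-\ell r}$. This proves (11) for $p=2$.

Sections 3–5 give both bounds of Theorem 1. The total failure probability is $O(n^{-K-1})+e^{-n^{1/3}/8}$, which is at most $n^{-K}$ for large $n$. ∎
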